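\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{definition}[thm]{Definition}

\title{Coloring unions of degenerate graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the union of an $m$-degenerate graph and a $t$-degenerate graph, where $t\le m$, can be colored with $m+O(\sqrt{mt\log m})$ colors, which is best possible up to the logarithmic factor. More generally, we prove the conjecture of Klein and Sch\"onheim on unions of degenerate graphs up to such a factor in its second term.
\end{abstract}

\section{Introduction}

The simplest way to color a graph is to order its vertices and color them greedily. A graph is \emph{$m$-degenerate} if its vertices can be ordered so that each has at most $m$ earlier neighbors. The chromatic number $\chi(G)$ of such a graph $G$ is at most $m+1$.

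Much less is known about unions of degenerate graphs, since the orders that suit the individual graphs may be unrelated. A graph is \emph{$(m_1,\ldots,m_s)$-composed} if its edge set can be partitioned into graphs $G_1,\ldots,G_s$ such that $G_i$ is $m_i$-degenerate for each $i$. Throughout, the $m_i$ are positive integers and
$$M=\sum_i m_i,\qquad \sigma=\sum_{i<j}m_im_j.$$
Every subgraph of such a graph has average degree less than $2M$, so $2M$ colors suffice. Tarsi asked whether the union of a forest and a $2$-degenerate graph is always $5$-colorable (see \cite[Problem 4.2]{JT95}). Klein and Sch\"onheim~\cite{KS95} proposed the following generalization, whose bound comes from counting the edges of a complete graph.

\begin{conj}[\cite{KS95}]\label{conj}
If $G$ is $(m_1,\ldots,m_s)$-composed, then
$$\chi(G)\le M+\left\lfloor \frac{1+\sqrt{1+8\sigma}}{2}\right\rfloor .$$
\end{conj}

The conjecture holds when $s=1$ and when every $m_i$ equals $1$, and further partial results are given in~\cite{KS95}. It is furthest from the bound $2M$ when one of the $m_i$ is much larger than the sum of the others. For example, it predicts that adding a forest to an $m$-degenerate graph creates the need for only about $\sqrt{2m}$ more colors, although the union may have minimum degree close to $2m$. General theorems on sparse graphs without large cliques, such as that of Kelly and Postle~\cite{KP23}, lower the coefficient $2$ of $m$ only by a small constant.

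The second term in Conjecture~\ref{conj} is $\sqrt{2\sigma}+O(1)$. We obtain this term up to a factor $O(\sqrt{\log M})$, for all graphs and all parameters.

\begin{thm}\label{thmmain}
If $s\ge2$ and $G$ is $(m_1,\ldots,m_s)$-composed, then $\chi(G)\le M+150\sqrt{\sigma\ln(2M)}$.
\end{thm}

The logarithmic factor is not needed unless $G$ has vertices of very large degree.

\begin{thm}\label{thmdeg}
If $s\ge2$ and $G$ is $(m_1,\ldots,m_s)$-composed with maximum degree $\Delta$, then $\chi(G)\le M+16\sqrt{\sigma}+8\ln(\Delta+1)$.
\end{thm}

Together with the complete graphs in Lemma~\ref{lower}, Theorem~\ref{thmmain} gives the following.

\begin{cor}\label{cor}
Let $f(m,t)$ be the largest chromatic number of an $(m,t)$-composed graph. For $1\le t\le m/2$,
$$m+\lfloor\sqrt{2mt}\rfloor\le f(m,t)\le m+O(\sqrt{mt\log m}).$$
In particular, $f(m,1)=m+m^{1/2+o(1)}$.
\end{cor}

These results fall short of the exact bound in Conjecture~\ref{conj}, and they do not settle Tarsi's case $(2,1)$.

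Our proofs color the vertices at random in the order that suits the densest $G_i$, and then uncolor an end of each monochromatic edge. There are two difficulties. First, a single random choice may affect the options of every later vertex, so the Lov\'asz Local Lemma~\cite{EL75} does not apply in its usual form. We use a version for martingales (Lemma~\ref{LLL}), in which this influence is harmless. Second, the degrees are not bounded by any function of $M$. We deal with this by dividing the vertices into levels (Lemma~\ref{levels}) and withholding each color from a few of the levels. This is where the two-stage argument for Theorem~\ref{thmdeg} has to be replaced by one that assigns the colors in rounds.

Section~\ref{tools} contains the definitions and tools. Theorem~\ref{thmdeg} is proved in Section~\ref{warm}, and Theorem~\ref{thmmain} in Section~\ref{general}.

\section{Orientations, levels, and a local lemma}\label{tools}

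All graphs are finite and simple. In an orientation, $u\to v$ means that the edge $uv$ is directed from $u$ to $v$; we then call $v$ an \emph{out-neighbor} of $u$.

\subsection{Orientations}

\begin{definition}
Let $a\ge t\ge1$ be integers. An \emph{$(a,t)$-orientation} of $G$ is an orientation of $G$ together with a linear order of $V(G)$, such that every vertex has at most $a$ out-neighbors, at most $t$ of which are later than it in the order.
\end{definition}

\begin{lem}\label{orient}
If $s\ge 2$ and $G$ is $(m_1,\ldots,m_s)$-composed, then $G$ has an $(M,t)$-orientation for some $t$ with $Mt\le2\sigma$.
\end{lem}

\begin{proof}
Assume that $m_1$ is the largest of the $m_i$, and let $t=M-m_1$. Direct the edges of each $G_i$ backward in an order that shows $G_i$ to be $m_i$-degenerate. With the order used for $G_1$, this is an $(M,t)$-orientation. Moreover, $2\sigma=M^2-\sum_i m_i^2\ge M^2-m_1M=Mt$.
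\end{proof}

We will also use the fact that a graph oriented with all out-degrees at most $a$ is $2a$-degenerate, and hence $(2a+1)$-colorable. The next lemma gives the lower bound in Corollary~\ref{cor}. Complete graphs are the examples behind Conjecture~\ref{conj}, and we include a decomposition for completeness.

\begin{lem}\label{lower}
If $1\le t\le m/2$, then the complete graph on $m+\lfloor\sqrt{2mt}\rfloor$ vertices is $(m,t)$-composed.
\end{lem}

\begin{proof}
Let $j=\lfloor\sqrt{2mt}\rfloor-1$, so that $j<m$ and $j(j+1)/2\le mt$. Call the vertices $v_1,\ldots,v_{m+1+j}$. For $i=1,\ldots,j$ in turn, put into $G_2$ the edges from $v_{m+1+i}$ to $i$ of the vertices $v_1,\ldots,v_m$, running through these $m$ vertices cyclically. Each of $v_1,\ldots,v_m$ has degree at most $t$ in $G_2$, and they cover its edges, so $G_2$ is $t$-degenerate. In the graph formed by the other edges, every vertex has at most $m$ neighbors of smaller index.
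\end{proof}

\subsection{Levels}
Bounded out-degree does not bound the in-degrees. However, a vertex can be placed on a level so that nearly all of its in-neighbors are far below it whenever its in-degree is huge. The weights in the proof are a variant of the Perron--Frobenius weights used for majority colorings of digraphs, as in~\cite{KS18}.

\begin{lem}\label{levels}
Let $G$ be oriented with all out-degrees at most $a$, where $a\ge1$. Then there is a function $\ell:V(G)\to\mathbb Z$ such that
\begin{itemize}
\item[(1)] $\ell(v)\ge\ell(u)-1$ whenever $u\to v$, and
\item[(2)] for each vertex $v$ and each integer $\Lambda\ge1$, fewer than $(2a)^{\Lambda+1}$ vertices $u$ satisfy both $u\to v$ and $\ell(v)-\ell(u)<\Lambda$.
\end{itemize}
\end{lem}

\begin{proof}
Let $W_j(v)$ be the number of directed walks of length $j$ that end at $v$, and let $\pi(v)=\sum_{j\ge0}(2a)^{-j}W_j(v)$. The series converges because $W_j(v)\le|V(G)|\,a^j$. We have $\pi(v)=1+\frac1{2a}\sum_{u\to v}\pi(u)$, and so
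\begin{equation}\label{pi}
\sum_{u\to v}\pi(u)<2a\,\pi(v).
\end{equation}
Let $\ell(v)=\lfloor\log_{2a}\pi(v)\rfloor$. Then (1) follows from \eqref{pi}. If $\ell(v)-\ell(u)<\Lambda$, then $\pi(u)\ge(2a)^{\ell(v)+1-\Lambda}>(2a)^{-\Lambda}\pi(v)$. Thus (2) also follows from \eqref{pi}.
\end{proof}

\subsection{A local lemma for gamblers}
A \emph{process} on a finite set $V$ is a sequence of random steps of bounded length. Each step has finitely many outcomes and is \emph{owned} by an element of $V$. The history so far determines whether there is a next step, who owns it, and its distribution. A \emph{run} is a complete sequence of outcomes.

A \emph{gambler} is a nonnegative martingale for the process. That is, the gambler has a nonnegative \emph{capital}, determined by the history, whose conditional expectation is preserved by every step. For example, a gambler who \emph{stakes everything} on an outcome of probability $h$ multiplies the capital by $1/h$ if this outcome occurs, and by $0$ otherwise. A gambler is \emph{supported} on $S\subseteq V$ if the capital changes only at steps owned by elements of $S$. The decision when and how to bet may depend on the entire history. A sum of gamblers supported on $S$ is again a gambler supported on $S$.

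The proof of the next lemma applies the method of conditional expectations to Shearer's polynomial~\cite{S85,SS05}. This idea was used by Harvey, Srivastava and Vondr\'ak~\cite{HSV18} for independent variables. See Pegden~\cite{P11} for another local lemma designed for sequential choices.

\begin{lem}\label{LLL}
For each $w\in V$, let $X_w$ be a gambler supported on a set $S_w$, with initial capital at most $p$. Suppose that each $S_w$ meets $S_{w'}$ for at most $D$ indices $w'\ne w$, where $D\ge1$ and $ep(D+1)\le1$. Then there is a run at the end of which $X_w<1$ for all $w\in V$.
\end{lem}

\begin{proof}
Let $\Gamma$ be the graph on $V$ in which distinct $w,w'$ are adjacent if $S_w\cap S_{w'}\neq\emptyset$, and let $N[w]$ denote the closed neighborhood of $w$ in $\Gamma$. For a nonnegative vector $x=(x_w)_{w\in V}$ and $A\subseteq V$, let
$$Z_x(A)=\sum_{I}\prod_{w\in I}(-x_w),$$
where $I$ ranges over the subsets of $A$ that are independent in $\Gamma$. For $w\in A$,
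\begin{equation}\label{rec}
Z_x(A)=Z_x(A-w)-x_wZ_x(A\setminus N[w]).
\end{equation}
Call $x$ \emph{good} if $Z_x(A)>0$ for all $A\subseteq V$. Since $Z_x(\{w\})=1-x_w$, it suffices to find a run along which the vector of capitals stays good.

Let $x$ be the initial vector. We show by induction on $|A|$ that $Z_x(A)\ge\frac{D}{D+1}Z_x(A-w)>0$ for every $w\in A$. The set $A\setminus N[w]$ arises from $A-w$ by deleting at most $D$ elements. Hence $Z_x(A\setminus N[w])\le(1+1/D)^DZ_x(A-w)\le eZ_x(A-w)$ by induction. Now \eqref{rec} gives $Z_x(A)\ge(1-ep)Z_x(A-w)$, as required. So the initial vector is good.

Suppose that the current vector $x$ is good and the next step is owned by $v$. Only the coordinates in $K=\{w:v\in S_w\}$ can change. As $K$ is a clique of $\Gamma$, the quantity $Z_x(V)$ is an affine function of these coordinates. Its expectation is therefore preserved, and some outcome gives a new vector $y$ with $Z_y(V)\ge Z_x(V)>0$.

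We claim that $y$ is good. For $0\le\theta\le1$, obtain $y(\theta)$ from $y$ by multiplying the coordinates in $K$ by $\theta$. The vector $y(0)$ is good, since $Z_{y(0)}(A)=Z_x(A\setminus K)$. The function $Z_{y(\theta)}(V)$ is affine in $\theta$ and positive at both ends, so it is positive on $[0,1]$. If $y$ is not good, take the least $\theta$ for which $y(\theta)$ is not good. By continuity, $Z_{y(\theta)}(A)\ge0$ for all $A$. Then \eqref{rec} shows that $Z_{y(\theta)}$ does not increase when an element is added to its argument. Thus $Z_{y(\theta)}(A)\ge Z_{y(\theta)}(V)>0$ for all $A$, a contradiction.
\end{proof}

\section{Graphs of subexponential maximum degree}\label{warm}

We begin with the easier of the two theorems, which shows how Lemma~\ref{LLL} is used. By Lemma~\ref{orient}, the following implies Theorem~\ref{thmdeg}.

\begin{thm}\label{deg}
If $G$ has maximum degree $\Delta\ge1$ and an $(a,t)$-orientation, then
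$\chi(G)\le a+11\sqrt{at}+8\ln(\Delta+1)$.
\end{thm}

\begin{proof}
Let $q=\lceil3\sqrt{at}\,\rceil$ and $d=\lceil3\sqrt{at}+4\ln(\Delta+1)\rceil$. Go through the vertices in order. The \emph{options} of a vertex are the $q$ smallest colors in $\{1,\ldots,a+q\}$ that appear on none of its earlier out-neighbors. The vertex takes one of them uniformly at random, and it owns this step. At the end, let $U$ be the set of vertices that have the same color as a later out-neighbor. The coloring is proper on $G-U$.

Fix a vertex $w$. Consider a set $T$ of $d$ out-neighbors of $w$, and a choice of a later out-neighbor $z(u)$ for each $u\in T$. The $d$ edges $uz(u)$ form a forest, because the earliest vertex of a cycle would be the tail of two of them. We associate with this forest a gambler with initial capital $q^{-d}$. Once the earliest vertex of a component of the forest has taken a color $\gamma$, the gambler stakes everything on $\gamma$ at each other vertex of that component that has $\gamma$ as an option. If all $d$ edges become monochromatic, then the gambler wins exactly $d$ bets and ends with capital $1$.

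Let $X_w$ be the sum of these gamblers over all choices of $T$ and $z$. Then $X_w\ge1$ at the end if $w$ has at least $d$ out-neighbors in $U$. The initial capital of $X_w$ is at most
$$\binom ad t^dq^{-d}\le\left(\frac{eat}{dq}\right)^d\le e^{-d}.$$
Also, $X_w$ is supported on the set of vertices at distance at most $2$ from $w$. Each such set meets at most $(\Delta+1)^4-1$ others, and $e^{1-d}(\Delta+1)^4\le1$.

By Lemma~\ref{LLL}, there is a run in which every vertex has at most $d-1$ out-neighbors in $U$. We recolor $G[U]$ with $2d-1$ new colors. The total number of colors is $a+q+2d-1\le a+9\sqrt{at}+8\ln(\Delta+1)+2$.
\end{proof}

\section{Graphs of arbitrary maximum degree}\label{general}

By Lemma~\ref{orient}, the following implies Theorem~\ref{thmmain}.

\begin{thm}\label{all}
If $G$ has an $(a,t)$-orientation, then $\chi(G)\le a+100\sqrt{at\ln(2a)}$.
\end{thm}

Let $\lambda=\ln(2a)$ and $R=\sqrt{at\lambda}$. If $a\le50R$, then $\chi(G)\le2a+1\le a+100R$. So we assume that $a>50R$. Since $R^2=at\lambda$, this gives $R>50t\lambda$. Hence $a>2500\lambda$, and so $\lambda>8$. We use the parameters
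\begin{gather*}
k=\lfloor a+100R\rfloor,\qquad \Lambda=\left\lceil\frac{R}{t\lambda}\right\rceil,\qquad r=3\Lambda+7,\qquad q=\frac R\lambda,\qquad d=\lceil15R\rceil,\\
g=\lceil3\lambda\rceil,\qquad J=\lceil r\lambda\rceil,\qquad N_0=\lceil4gq\rceil,\qquad N_1=12tJ.
\end{gather*}
We have $k\le3a$, $r\le3.2R/(t\lambda)$, $g\le3.125\lambda$ and $J\le3.25R/t$. It follows that
\begin{equation}\label{par1}
3t\le q\le2a,\qquad 3r\lambda\le d\le a,\qquad dq\ge15at,
\end{equation}
and
\begin{equation}\label{par2}
\lceil k/\Lambda\rceil\le4R,\qquad d+2rt\le17R,\qquad N_0\le13R,\qquad N_1\le39R.
\end{equation}

Let $\ell$ be given by Lemma~\ref{levels}. An arc $u\to v$ is \emph{short} if $\ell(v)-\ell(u)<\Lambda$, and then $v$ is a \emph{short out-neighbor} of $u$. Let $B_j(w)$ be the set of vertices that can be reached from $w$ along at most $j$ short arcs. Then $|B_j(w)|\le(a+1)^j\le(2a)^j$. By Lemma~\ref{levels}(2), each vertex belongs to $B_3(w)$ for at most $(2a)^{3\Lambda+3}$ vertices $w$. Therefore
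\begin{equation}\label{dep}
\text{each $B_3(w)$ meets $B_3(w')$ for at most $(2a)^{3\Lambda+6}$ vertices $w'$, including $w$.}
\end{equation}

We now describe a random procedure with $k$ rounds, in which color $c$ is assigned in round $c$. It is a randomized form of the kernel argument of Bondy, Boppana and Siegel (see~\cite{AT92}), combined with shifting of levels in the style of Baker~\cite{B94}.

In round $c$, a vertex $v$ is \emph{idle} if $\ell(v)\equiv c\pmod\Lambda$. Otherwise $v$ belongs to the \emph{band} with index $\lfloor(\ell(v)-c)/\Lambda\rfloor$. Every arc inside a band is short. By Lemma~\ref{levels}(1), every arc between two different bands is directed toward the band of larger index. We treat the bands in decreasing order of index, and apply the following two rules to each band $B$.

\begin{itemize}
\item[(R1)] Go through the uncolored vertices of $B$ from earliest to latest. A vertex is \emph{blocked} if one of its out-neighbors already has color $c$, or if an earlier out-neighbor in $B$ has tossed a head in this round. A vertex that is not blocked tosses a coin.

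\item[(R2)] Go through the vertices of $B$ that tossed a head in this round, from latest to earliest. Such a vertex $u$ receives color $c$, unless a later out-neighbor of $u$ in $B$ has received color $c$. In that case $u$ stays uncolored, and we say that its head is \emph{canceled} by the earliest such out-neighbor.
\end{itemize}

The first $N_0$ coins that a vertex tosses during the whole procedure are \emph{early}, and show heads with probability $1/q$. Its further coins are \emph{late}, and show heads with probability $1/(3t)$. A vertex is \emph{late} if it tosses at least one late coin. By \eqref{par1}, every coin shows heads with probability at most $1/(3t)$. The coin tosses form a process on $V(G)$, each toss being owned by the vertex that makes it.

\begin{lem}\label{basic}
In every run, the resulting partial coloring is proper. Each vertex has at most $t$ canceled heads, and all of its heads except possibly the last are canceled.
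\end{lem}

\begin{proof}
Suppose that $u\to v$ and that $v$ receives color $c$. We may assume that $u$ is uncolored and not idle at the start of round $c$. If $u$ and $v$ are in different bands, or if they are in the same band and $v$ is earlier than $u$, then $u$ is blocked in (R1). Otherwise, any head of $u$ in this round is canceled in (R2). So $u$ does not receive color $c$.

A vertex cancels heads only in the round in which it is colored. Hence different canceled heads of $u$ are canceled by different later out-neighbors of $u$, and there are at most $t$ of these. After a head that is not canceled, $u$ is colored and tosses no more coins.
\end{proof}

We need two kinds of gamblers. The first kind bets that a vertex tosses few heads.

\begin{lem}\label{few}
Fix a vertex $v$, and consider either its first $N$ early coins or its first $N$ late coins. Let $h$ be their probability of heads, and suppose that $hN\ge4j$. There is a gambler, supported on $\{v\}$, whose capital is multiplied by at least $e^j$ if all $N$ coins are tossed and fewer than $j$ of them show heads.
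\end{lem}

\begin{proof}
At each of these coins, multiply the capital by $1/(2-h)$ for a head and by $2/(2-h)$ for a tail. The expected factor is $1$. In the stated case the total factor is at least $2^{-j}(1-h/2)^{-N}\ge2^{-j}e^{hN/2}\ge e^j$.
\end{proof}

The second kind bets on cancellations. A \emph{prediction} is a set $P$ of triples $(u,j,z)$, where $z$ is a later short out-neighbor of $u$ and the pairs $(u,j)$ are distinct. The triple $(u,j,z)$ \emph{names} the $j$th head of $u$. The prediction is \emph{correct} if, for every $(u,j,z)\in P$, the vertex $u$ tosses a $j$th head and this head is canceled by $z$.

\begin{lem}\label{predict}
For every prediction $P$ there is a gambler, supported on the vertices that appear in $P$, with the following property. If $P$ is correct, then the gambler stakes everything on heads at exactly $|P|$ coins, wins all these bets, and makes no other bets. Each of these coins is either a head named in $P$, or the last coin of a vertex $z$ that is the third entry of a triple in $P$.
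\end{lem}

\begin{proof}
For each vertex $z$, let $P_z$ be the set of triples of $P$ with third entry $z$. The gambler waits until one of the heads named in $P_z$ is tossed for the first time. Say that this head is named by $(u,j,z)$ and is tossed in round $c$. At that moment the gambler \emph{marks} the round-$c$ coin of $z$, and the round-$c$ coin of the first entry of every other triple of $P_z$. This is done once for each $z$ with $P_z\neq\emptyset$. Whenever a coin that has already been marked is about to be tossed, the gambler stakes everything on heads.

Suppose that $P$ is correct. Then all heads named in $P_z$ are tossed in the round in which $z$ is colored, so they belong to different vertices. In that round $z$ tosses a head as well. It does so after all the heads named in $P_z$, since it is later than their owners and lies in the same band. Thus exactly $|P_z|$ coins are marked on behalf of $z$. Each is marked before it is tossed, and each shows heads.

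The coins marked for different vertices $z$ are distinct. Indeed, different triples name different heads, and these heads are canceled, while the head with which $z$ is colored is not canceled.
\end{proof}

Each bet won in Lemma~\ref{predict} multiplies the capital by at least $3t$, and by exactly $q$ if the coin is early.

\begin{lem}\label{run}
There is a run in which none of the following holds for any vertex $w$.
\begin{enumerate}[(a)]
\item $w$ tosses at least $N_1$ late coins, and fewer than $J$ of the first $N_1$ show heads.
\item $w$ has at least $J$ canceled heads.
\item There are $r$ vertices in $B_2(w)$, each of which tosses $N_0$ early coins with fewer than $g$ heads among them.
\item There are $r$ vertices in $B_2(w)$, each of which has at least $g$ canceled heads.
\item Fewer than $2r$ vertices of $B_2(w)$ are late, and the short out-neighbors of $w$ have at least $d$ canceled early heads in total.
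\end{enumerate}
\end{lem}

\begin{proof}
Fix $w$. For each of the five events we give a gambler who is supported on $B_3(w)$, starts with capital at most $(2a)^{-r}$, and ends with capital at least $1$ if the event holds. Note that $e^{-J}\le(2a)^{-r}$ and $e^{-g}\le(2a)^{-3}$. By Lemma~\ref{basic}, a vertex with at least $j$ canceled heads has its first $j$ heads canceled.

(a) Since $N_1/(3t)=4J$, we can use the gambler of Lemma~\ref{few} with initial capital $e^{-J}$.

(b) There are at most $t^J$ predictions that name exactly the first $J$ heads of $w$, and one of them is correct if (b) holds. Give the gambler of each prediction initial capital $(3t)^{-J}$, and take the sum. Its initial capital is at most $3^{-J}\le(2a)^{-r}$.

(c) For each set of $r$ vertices in $B_2(w)$, take a gambler with initial capital $e^{-gr}$ who applies the factors of Lemma~\ref{few} to the early coins of all $r$ vertices. Here $N_0/q\ge4g$, so this gambler ends with capital at least $1$ if the set witnesses (c). The sum of these gamblers has initial capital at most $(2a)^{2r}e^{-gr}\le(2a)^{-r}$.

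(d) There are at most $(2a)^{2r}t^{gr}$ predictions that name exactly the first $g$ heads of each of $r$ vertices in $B_2(w)$. One of them is correct if (d) holds. Give the gambler of each prediction initial capital $(3t)^{-gr}$. The sum has initial capital at most $(2a)^{2r}3^{-gr}\le(2a)^{-r}$.

(e) Let $A$ be the set of short out-neighbors of $w$. Consider all predictions that name exactly the first $j_u$ heads of each $u\in A$, for some nonnegative integers $j_u$ with sum $d$. As $|A|\le a$ and $d\le a$, the number of these predictions is at most
$$\binom{a+d}{d}t^d\le\left(\frac{2eat}{d}\right)^d.$$
If (e) holds, then one of them is correct and names only early heads. The third entries of its triples lie in $B_2(w)$. So by Lemma~\ref{predict}, fewer than $2r$ of the $d$ bets won by its gambler are on late coins, and the capital is multiplied by at least $q^{d-2r}$. We therefore give the gambler of each prediction initial capital $q^{2r-d}$. By \eqref{par1} and the inequality $2e/15<1/e$, the sum has initial capital at most
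$$q^{2r}\left(\frac{2eat}{dq}\right)^d\le(2a)^{2r}e^{-d}\le(2a)^{-r}.$$

Let $X_w$ be the sum of the five gamblers, and let $S_w=B_3(w)$. By \eqref{dep}, we may take $p=5(2a)^{-r}$ and $D+1=(2a)^{3\Lambda+6}$ in Lemma~\ref{LLL}. Since $r=3\Lambda+7$, we have $ep(D+1)=5e/(2a)<1$. So there is a run at the end of which every $X_w$ is less than $1$, and none of the five events holds in this run.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{all}]
Take a run given by Lemma~\ref{run}. By Lemma~\ref{basic}, it suffices to show that every vertex is colored. Suppose that $w$ is not.

We first bound the number of canceled heads near $w$. A late vertex has tossed $N_0$ early coins, and all heads among them were canceled. So it has either fewer than $g$ early heads or at least $g$ canceled heads. Since (c) and (d) fail, fewer than $2r$ vertices of $B_2(w)$ are late. Since (e) fails, the short out-neighbors of $w$ have fewer than $d$ canceled early heads. By Lemma~\ref{basic}, they have at most $2rt$ canceled late heads. Hence they have fewer than $d+2rt$ canceled heads altogether.

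Each of the $k$ rounds is of at least one of the following four types.

\textbf{Type 1:} $w$ is idle. There are at most $\lceil k/\Lambda\rceil$ such rounds.

\textbf{Type 2:} an out-neighbor of $w$ is colored in this round. There are at most $a$ such rounds.

\textbf{Type 3:} $w$ tosses a coin. All heads of $w$ are canceled, and (b) fails, so $w$ has fewer than $J$ heads. Since (a) fails, $w$ tosses fewer than $N_1$ late coins. Thus there are fewer than $N_0+N_1$ such rounds.

\textbf{Type 4:} none of the above holds. Then $w$ is blocked in (R1), although no out-neighbor of $w$ receives the color of this round. So an out-neighbor of $w$ in the same band tosses a head in this round, and this head is canceled. This out-neighbor is short. Thus there are fewer than $d+2rt$ such rounds.

By \eqref{par2},
$$k\le\lceil k/\Lambda\rceil+a+(N_0+N_1)+(d+2rt)\le a+73R,$$
which contradicts $k=\lfloor a+100R\rfloor$.
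\end{proof}

\begin{thebibliography}{99}

\bibitem{AT92}
N. Alon, M. Tarsi, Colorings and orientations of graphs, {\em Combinatorica}, 12(1992) 125--134.

\bibitem{B94}
B. Baker, Approximation algorithms for NP-complete problems on planar graphs, {\em J. ACM}, 41(1994) 153--180.

\bibitem{EL75}
P. Erd\H{o}s, L. Lov\'asz, Problems and results on $3$-chromatic hypergraphs and some related questions, in {\em Infinite and Finite Sets}, North-Holland, 1975, 609--627.

\bibitem{HSV18}
N. Harvey, P. Srivastava, J. Vondr\'ak, Computing the independence polynomial: from the tree threshold down to the roots, in {\em Proc. 29th ACM--SIAM Symposium on Discrete Algorithms}, 2018, 1557--1576.

\bibitem{JT95}
T. Jensen, B. Toft, {\em Graph Coloring Problems}, Wiley, New York, 1995.

\bibitem{KP23}
T. Kelly, L. Postle, On the density of critical graphs with no large cliques, {\em Combinatorica}, 43(2023) 57--89.

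\bibitem{KS95}
R. Klein, J. Sch\"onheim, On the colorability of graphs decomposable into degenerate graphs with specified degeneracy, {\em Australas. J. Combin.}, 12(1995) 201--208.

\bibitem{KS18}
F. Knox, R. \v{S}\'amal, Linear bound for majority colourings of digraphs, {\em Electron. J. Combin.}, 25(2018) \#P3.29.

\bibitem{P11}
W. Pegden, Highly nonrepetitive sequences: winning strategies from the local lemma, {\em Random Structures \& Algorithms}, 38(2011) 140--161.

\bibitem{SS05}
A. Scott, A. Sokal, The repulsive lattice gas, the independent-set polynomial, and the Lov\'asz local lemma, {\em J. Stat. Phys.}, 118(2005) 1151--1261.

\bibitem{S85}
J. Shearer, On a problem of Spencer, {\em Combinatorica}, 5(1985) 241--245.

\end{thebibliography}
\end{document}
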